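\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\GL}{GL^{+}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Einstein AH structures on graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Einstein equations for affine hypersurface (AH) structures were
introduced by D.~Fox as a common generalization of the Einstein Weyl
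equations and the equations for affine hyperspheres. It is shown that a
closed orientable three-manifold carries exact Riemannian Einstein AH
structures of fixed negative scalar curvature and arbitrarily small volume
if and only if it is a graph manifold. In particular, solutions exist on
every closed orientable geometric three-manifold and on every connected sum
of orientable Seifert manifolds. On each graph manifold the moduli space of
solutions is infinite-dimensional, although in dimension three the equations
are overdetermined. The proof views the solutions invariant under a
two-torus as the trajectories of a control system. This system is shown to
be controllable on an open set, with the consequence that locally
homogeneous pieces can be glued exactly by arbitrary maps of their boundary
tori.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview of results}

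An Einstein metric on a three-manifold has constant curvature, so a
three-manifold containing an essential sphere has none, and neither do most
Seifert manifolds. In \cite{Fox-ahs}, D.~Fox proposed Einstein equations for
a wider class of geometric structures, called AH structures, which abstract
the geometry of a hypersurface in affine space. He asked for a systematic
way of constructing compact solutions. The present paper gives one in
dimension three. It applies to every closed orientable three-manifold whose
geometric decomposition has no hyperbolic piece.

Only exact Riemannian Einstein AH structures are considered. By equation
(1.2) and Theorem 5.4 of \cite{Fox-ahs}, such a structure on an $n$-manifold
is given by a metric $h_{ij}$, determined up to homothety, and a completely
symmetric trace-free tensor $K_{ijk}$, which is half the cubic torsion. These
must satisfy $D^{p}K_{ijp}=0$ and
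$\sR_{ij}=K_{ipq}K_{j}{}^{pq}+\tfrac{1}{n}\mathsf{R}h_{ij}$. Here $D$ and
$\sR_{ij}$ are the Levi-Civita connection and Ricci tensor of $h$, and the
constant $\mathsf{R}$ is the scalar curvature of the AH structure. When
$n=3$ and $\mathsf{R}<0$, the scale of $h$ is fixed by requiring
$\mathsf{R}=-6$, and the equations are
\begin{align}\label{einstein}
&\sR_{ij}=K_{ipq}K_{j}{}^{pq}-2h_{ij},& &D^{p}K_{ijp}=0.
\end{align}
They say that each of the conjugate connections $D\pm K$ has Ricci tensor
$-2h$. A \textbf{solution} will mean a smooth pair $(h,K)$ satisfying
\eqref{einstein}, and its volume is that of $h$. Two solutions are
\textbf{isomorphic} if a diffeomorphism carries one pair to the other. The
solutions with $K=0$ are the hyperbolic metrics.

\subsubsection{}
A compact orientable three-manifold is a \textbf{graph manifold} if it can be
cut along finitely many disjoint tori into circle bundles over surfaces
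\cite{Waldhausen}. The tori are allowed to be compressible. The class
contains all orientable Seifert manifolds and torus bundles, and it is closed
under connected sum. The main result is the following.

\begin{theorem}\label{main}
For a closed, connected, orientable three-manifold $M$ the following are
equivalent.
\begin{enumerate}
\item $M$ is a graph manifold.
\item $M$ carries solutions of \eqref{einstein} of arbitrarily small volume.
\item $M$ carries a sequence of solutions of \eqref{einstein} with volumes
tending to zero, along which $K$, the curvature of $h$, and each of their
covariant derivatives are uniformly bounded.
\end{enumerate}
\end{theorem}

A closed orientable manifold modeled on one of Thurston's eight geometries is
either hyperbolic or a graph manifold. This gives the next statement.

\begin{corollary}
Every closed orientable geometric three-manifold, and every connected sum of
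closed orientable Seifert manifolds, carries an exact Einstein AH structure
with negative scalar curvature.
\end{corollary}

The closed Riemannian three-dimensional examples in \cite{Fox-ahs} are of
three kinds, each with severely restricted topology.
\begin{itemize}
\item Einstein Weyl structures. By K.~P. Tod \cite{Tod}, the manifold is a
space form or is finitely covered by $S^{2}\times S^{1}$.
\item Quotients of hyperbolic affine hyperspheres, that is, convex flat
projective structures. By Y.~Benoist \cite{Benoist}, either the manifold is
finitely covered by the product of a surface and a circle, or it is
irreducible and all its geometric pieces are hyperbolic.
\item Left-invariant structures on $S^{3}$, found in section 4.4 of
\cite{Fox-ahs}.
\end{itemize}

\subsubsection{}
Fox left open whether the definition of Einstein ought also to require that
the curvature be self-conjugate, which for a solution means
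$D_{[i}K_{j]kl}=0$. In section 4.1 of \cite{Fox-ahs} he suggested a test: the
question would be settled if the moduli were finite-dimensional under the
stronger definition but not under the weaker one.

In dimension three, a solution with self-conjugate curvature is locally an
affine hypersphere \cite{Fox-ahs}. On a closed manifold it therefore comes
from a convex flat projective structure \cite{Cheng-Yau}, and its
deformations are parameterized by their holonomy, so depend on finitely many
parameters. The other half of the test is supplied by the following theorem.

\begin{theorem}\label{moduli}
Let $M$ be a closed graph manifold. For every $m$ there is a smooth family of
pairwise non-isomorphic solutions of \eqref{einstein} on $M$, parameterized
by an open subset of $\R^{m}$. For every $n\geq 4$ the same is true of the
exact Einstein AH structures with a fixed negative scalar curvature on
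$M\times T^{n-3}$.
\end{theorem}

A count of equations points the other way. In dimension three the pair
$(h,K)$ has $6+7$ components, of which three can be fixed by
diffeomorphisms, while \eqref{einstein} comprises $6+5$ equations.

\subsubsection{}
The count changes in the presence of symmetry. Section \ref{reduction}
treats pairs on $I\times T^{2}$ which are invariant under $T^{2}$ and for
which $K$ is odd under inversion of the torus. For these, \eqref{einstein}
is a system of ordinary differential equations in which the phase of one
complex component of $K$ can be prescribed freely. This phase is regarded as
a control. Section \ref{control} proves Theorem \ref{gluing}, which says
that on an open set of boundary data the control can be chosen to realize
any identification of the tori at the two ends. The key step is to connect
this open set with a totally geodesic torus. Reflection in such a torus
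inverts holonomy, so the semigroup of attainable holonomies is a group.
Theorems \ref{main} and \ref{moduli} are deduced in section \ref{graph}.

\subsubsection{}
It is not decided here whether every closed three-manifold carries a
solution. The manifolds not covered are those which have a hyperbolic piece
but are not themselves hyperbolic. Remark \ref{continuation} explains why
the present method cannot reach them.

\subsubsection{}
The closest earlier work is Fox's. The two-dimensional theory is in
\cite{Fox-surfaces}. In \cite{Fox-conelike} and \cite{Fox-coupling}, exact
Einstein AH structures appear under the name Einstein special statistical
structures. In \cite{Fox-conelike} Einstein AH structures are also
constructed on circle bundles, including Lorentzian ones over surfaces, by
extending a construction used for Einstein Weyl structures by H.~Pedersen
and A.~Swann \cite{Pedersen-Swann}. The building blocks in Lemma
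\ref{blocks} below are elementary examples in the same spirit, and the
untwisted one is a product affine hypersphere of E.~Calabi \cite{Calabi}.
That graph manifolds collapse with bounded curvature, when no equation is
imposed, is due to J.~Cheeger and M.~Gromov \cite{Cheeger-Gromov}. The
tools from control theory are classical and can be found in
\cite{Agrachev-Sachkov}.

\section{Einstein AH structures with torus symmetry}\label{reduction}

\subsection{Reduction to a control system}

\subsubsection{}
Let $h=dr^{2}+g(r)$ be a metric on $I\times\R^{2}$ invariant under the
translations of $\R^{2}$. A prime denotes differentiation in $r$. Put
$e_{0}=\partial_{r}$. Choose an invariant, positively oriented, orthonormal
frame $e_{1},e_{2}$ tangent to the planes $\{r\}\times\R^{2}$ and parallel
along $e_{0}$, and use it to identify their tangent spaces with $\C=\R^{2}$.

Write $\GL=GL^{+}(2,\R)$. Let $J(r)\in\GL$ be the map sending a constant
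vector field on $\R^{2}$ to its components in this frame, so that
$g=J^{t}J$. The shape operator $S=De_{0}$ satisfies $J'=SJ$, and has the form
\begin{align*}
S\xi=H\xi+\sigma\bar{\xi},\qquad H\in\R,\quad\sigma\in\C.
\end{align*}
Greek indices take the values $1,2$. Given functions $v,c:I\to\C$, define a
completely symmetric trace-free tensor $K$ by
\begin{align}\label{ansatz}
\begin{split}
&K_{000}=K_{0\alpha\beta}=0,\qquad K_{00\alpha}=v_{\alpha},\\
&K_{\alpha\beta\gamma}=C_{\alpha\beta\gamma}
-\tfrac14\left(v_{\alpha}\delta_{\beta\gamma}+v_{\beta}\delta_{\alpha\gamma}
+v_{\gamma}\delta_{\alpha\beta}\right),
\end{split}
\end{align}
where $C(\xi_{1},\xi_{2},\xi_{3})=\re(\bar{c}\,\xi_{1}\xi_{2}\xi_{3})$.

\begin{lemma}\label{odelemma}
The pair $(h,K)$ solves \eqref{einstein} if and only if
\begin{align}\label{ode}
\begin{split}
H'&=1-H^{2}-|\sigma|^{2}-|v|^{2},\\
\sigma'&=-2H\sigma-\tfrac34v^{2}+c\bar{v},\\
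v'&=-4Hv-\tfrac32\sigma\bar{v}+2c\bar{\sigma},
\end{split}
\end{align}
and $|c|^{2}=\rho^{2}$, where
\begin{align}\label{rho}
\rho^{2}:=\tfrac12\left(1-H^{2}+|\sigma|^{2}\right)+\tfrac1{16}|v|^{2}.
\end{align}
\end{lemma}

\begin{proof}
Put $Q_{ij}=K_{ipq}K_{j}{}^{pq}$. Inversion of $\R^{2}$ is an isometry which
changes the sign of $K$. Hence $Q_{0\alpha}=\sR_{0\alpha}=0$, and only the
$0\alpha$ components of the divergence of $K$ can be non-zero. Using
$D_{e_{\alpha}}e_{0}=Se_{\alpha}$ and
$D_{e_{\alpha}}e_{\beta}=-S_{\alpha\beta}e_{0}$, these are
\begin{align*}
D^{p}K_{0\alpha p}
&=v_{\alpha}'+(\tr S)v_{\alpha}+(Sv)_{\alpha}
-S_{\beta\gamma}K_{\alpha\beta\gamma}\\
&=v_{\alpha}'+\tfrac54(\tr S)v_{\alpha}+\tfrac32(Sv)_{\alpha}
-S_{\beta\gamma}C_{\alpha\beta\gamma}.
\end{align*}
The vector $S_{\beta\gamma}C_{\alpha\beta\gamma}$ is $2c\bar{\sigma}$. So the
divergence vanishes exactly when the third equation of \eqref{ode} holds.

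From \eqref{ansatz},
\begin{align*}
&Q_{00}=2|v|^{2},&
&Q_{\alpha\beta}=\tfrac32v_{\alpha}v_{\beta}
+\left(2|c|^{2}+\tfrac18|v|^{2}\right)\delta_{\alpha\beta}
-C_{\alpha\beta\gamma}v_{\gamma}.
\end{align*}
As an endomorphism of $\C$, the tensor $Q_{\alpha\beta}$ is
\begin{align*}
\xi\mapsto\left(\tfrac78|v|^{2}+2|c|^{2}\right)\xi
+\left(\tfrac34v^{2}-c\bar{v}\right)\bar{\xi}.
\end{align*}
Since the planes are flat, $\sR_{00}=-\tr S'-\tr S^{2}$ and
$\sR_{\alpha\beta}=-(S'+2HS)_{\alpha\beta}$. The $00$ component of the Ricci
equation is therefore the first equation of \eqref{ode}, and its trace-free
tangential part is the second. Its tangential trace is
$H'=2-2H^{2}-\tfrac78|v|^{2}-2|c|^{2}$. Given the first equation of
\eqref{ode}, this is equivalent to $|c|^{2}=\rho^{2}$.
\end{proof}

No equation involves $c'$, and the argument of $c$ is unconstrained.

\subsubsection{}\label{symmetries}
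The system formed by \eqref{ode} and $J'=SJ$ has the following symmetries,
all of which preserve $\rho$ and $|c|$.
\begin{itemize}
\item Rotation of the frame:
$(\sigma,v,c,J)\mapsto(e^{2i\phi}\sigma,e^{i\phi}v,e^{3i\phi}c,e^{i\phi}J)$.
\item \textbf{Right translation}: $J\mapsto JG$ with $G\in\GL$. This is a
linear change of the coordinates on $\R^{2}$.
\item \textbf{Reversal}: $(r,H,\sigma)\mapsto(-r,-H,-\sigma)$, with $v$, $c$
and $J$ unchanged.
\end{itemize}
Except in Remark \ref{continuation}, it will be assumed that $v\neq0$ and
$\rho^{2}>0$, with $\rho$ the positive root, and data differing by a rotation
are identified. Each class has a unique representative with $v>0$. Thus the
phase space is the eight-dimensional manifold $\cS\times\GL$, where
\begin{align*}
\cS=\{z=(H,\sigma,v)\in\R\times\C\times\R:\ v>0,\ \rho^{2}>0\}.
\end{align*}
Points of $\cS$ are called \textbf{states}. The reversal of $z$ is
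$z^{\ast}=(-H,-\sigma,v)$.

For $\zeta\in\C$, the substitution $c=\zeta\rho\,(v/|v|)^{3}$ gives a
rotation invariant vector field. It descends to a vector field $X_{\zeta}$ on
$\cS\times\GL$, which depends affinely on $\zeta$. An integral curve of
$X_{\zeta(r)}$ on a compact interval, with $\zeta$ piecewise continuous, is
called
\begin{itemize}
\item a \textbf{relaxed trajectory} if $|\zeta|\leq1$;
\item a \textbf{trajectory} if $|\zeta|=1$;
\item a \textbf{collar} if $|\zeta|=1$, $\zeta$ is smooth, and $\zeta=-1$
near both ends.
\end{itemize}
By Lemma \ref{odelemma}, a collar defines a solution on $I\times\R^{2}$, and
so on its quotient by any lattice. A concatenation of collars is a collar.
Relaxed trajectories are only a tool and need not define solutions.

\subsection{Locally homogeneous solutions}

\begin{lemma}\label{blocks}
Let $\tau\geq0$, and put $a=\sqrt{(1+\tau^{2})/3}$ and $k=(8\tau^{2}-4)/3$.
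Let $(\Sigma,g_{\Sigma})$ be a compact, connected, oriented surface of
constant curvature $k$ with non-empty geodesic boundary. Then for every
$\epsilon>0$ there is a locally homogeneous solution on
$\Sigma\times\R/\epsilon\Z$, whose lift to $\Sigma\times\R$ does not depend
on $\epsilon$. Near each boundary torus it is a trajectory with $\zeta=-1$,
and its state on the boundary is $(0,\pm i\tau,a)$.
\end{lemma}

\begin{proof}
Near a boundary circle write $g_{\Sigma}=dr^{2}+f(r)^{2}dy^{2}$ with
$y\in\R/\Z$. Choose a one-form $A$ on $\Sigma$ such that $dA$ is $2\tau$ times
the area form. After adding an exact form, $A=\varphi(r)dy$ near each boundary
circle, with $\varphi'=\pm2\tau f$. Let $x$ be the coordinate on
$\R/\epsilon\Z$, put $\omega=dx+A$, and define
\begin{align*}
&h=g_{\Sigma}+\omega^{2},&
&K_{ijk}=a\left(\omega_{i}h_{jk}+\omega_{j}h_{ik}+\omega_{k}h_{ij}
-5\omega_{i}\omega_{j}\omega_{k}\right).
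\end{align*}
The tensor $K$ is trace-free. It is divergence-free because $\omega$ is dual
to a Killing field of unit length. Moreover
\begin{align*}
&\sR_{ij}=(k-2\tau^{2})(g_{\Sigma})_{ij}+2\tau^{2}\omega_{i}\omega_{j},&
&K_{ipq}K_{j}{}^{pq}=2a^{2}(g_{\Sigma})_{ij}+6a^{2}\omega_{i}\omega_{j},
\end{align*}
so \eqref{einstein} holds by the choice of $a$ and $k$.

Near the boundary $K$ has the form \eqref{ansatz}. In a frame with
$e_{1}=\partial_{x}$ one has $v=a$ and $c=-5a/4$, so $\zeta=-1$. In the same
frame $S_{11}=0$, $S_{12}=\pm\tau$ and $S_{22}=f'/f$. The last of these
vanishes on the boundary.
\end{proof}

The base is spherical for $\tau^{2}>1/2$ and hyperbolic for $\tau^{2}<1/2$.
For $\tau^{2}=1/2$ it is flat, and the resulting local model will be called
the \textbf{Nil solution}. Over a flat annulus the Nil solution is a collar of
arbitrary length. Along it $\det J$ is constant, and for a suitable
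orientation the state is constantly equal to
\begin{align*}
z_{1}=\left(0,\tfrac{i}{\sqrt2},\tfrac{1}{\sqrt2}\right).
\end{align*}

\section{Controllability}\label{control}

\subsection{Preliminaries}
Let $\Phi^{\zeta}_{t}$ be the flow of $X_{\zeta}$. The \textbf{rank
condition} holds at a point of $\cS\times\GL$ if the Lie algebra generated by
the $X_{\zeta}$ with $|\zeta|=1$ spans the tangent space there. Two standard
facts are used; see chapter 8 of \cite{Agrachev-Sachkov}.

\begin{itemize}
\item \textbf{Relaxation.} A relaxed trajectory is a uniform limit of
trajectories having the same initial point and piecewise constant $\zeta$.

\item \textbf{Krener's theorem} \cite{Krener}. Suppose that the rank condition
holds at $P$, and let $U$ be a neighborhood of $P$. Then there are
$\zeta_{1},\dots,\zeta_{8}$ of modulus one and a non-empty open set of times
$t\in(0,\infty)^{8}$ on which
\begin{align*}
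t\mapsto\Phi^{\zeta_{8}}_{t_{8}}\circ\dots\circ\Phi^{\zeta_{1}}_{t_{1}}(P)
\end{align*}
is a diffeomorphism onto an open set, the corresponding trajectories lying in
$U$. The same holds with negative times.
\end{itemize}

Write $z\leadsto\tilde{z}$ if some relaxed trajectory starts at the state $z$
and ends at the state $\tilde{z}$, no attention being paid to $J$. This
relation is transitive. By reversal, $z\leadsto\tilde{z}$ implies
$\tilde{z}^{\ast}\leadsto z^{\ast}$.

\subsection{Steering the state}

Define
\begin{align*}
Z=\{z\in\cS:\ H=0,\ |\sigma|^{2}+|v|^{2}=1,\ \sigma\neq0\},\qquad
z_{0}=\left(0,\tfrac{3}{\sqrt{10}},\tfrac{1}{\sqrt{10}}\right).
\end{align*}
The set $Z$ contains $z_{0}$, $z_{1}$, and their reversals.

\begin{lemma}\label{steer}
There is an open neighborhood $W$ of $Z$ in $\cS$, with $W^{\ast}=W$, such
that $z\leadsto\tilde{z}$ for all $z,\tilde{z}\in W$.
\end{lemma}

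\begin{proof}
Where $\sigma\neq0$, put $a=|v|$, $b=|\sigma|$ and
$\psi=\arg(\sigma\bar{v}^{2})$. Define real controls $p$ and $q$ by
\begin{align*}
c=\left(\tfrac34a\cos\psi+p+iq\right)\frac{\sigma v}{ab}.
\end{align*}
The real and imaginary parts of $\sigma'/\sigma$ and $v'/v$ in \eqref{ode}
give
\begin{align}\label{polar}
\begin{split}
&a'=-4Ha+2pb,\qquad b'=-2Hb+pa,\\
&\psi'=\left(\frac{3a^{2}}{4b}+3b\right)\sin\psi
+\left(\frac{a}{b}-\frac{4b}{a}\right)q.
\end{split}
\end{align}
Replace $a$ and $b$ by the variables
\begin{align}\label{nuw}
&\nu=1-H^{2}-a^{2}-b^{2},& &w=a^{2}-2b^{2}-\tfrac43H^{2}+\tfrac12.
\end{align}
They are recovered from
\begin{align*}
&3a^{2}=\tfrac32+w-2\nu-\tfrac23H^{2},&
&3b^{2}=\tfrac32-w-\nu-\tfrac73H^{2}.
\end{align*}
Thus $Z$ is the set on which $H=\nu=0$ and $|w|<3/2$. From \eqref{polar},
\begin{align}\label{normalform}
\begin{split}
H'&=\nu,\\
\nu'&=-2H\nu+8Ha^{2}+4Hb^{2}-6abp,\\
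w'&=-\tfrac{16}{3}H\left(w+\tfrac56H^{2}\right).
\end{split}
\end{align}
The inequality $|c|\leq\rho$ becomes
\begin{align}\label{constraint}
\left(\tfrac34a\cos\psi+p\right)^{2}+q^{2}
\leq\tfrac{9}{16}a^{2}+b^{2}+\tfrac12\nu.
\end{align}

It follows that the function $H(r)$ can be prescribed. Given $H$, put
$\nu=H'$, solve the linear equation for $w$, define $p$ by the second
equation of \eqref{normalform}, and take $q=0$. Suppose that $w$ stays in a
given compact subinterval of $(-3/2,3/2)$, and that $H$ is sufficiently small
in $C^{2}$. Then $a$ and $b$ are bounded away from zero, and $p$ and $\nu$ are
small. So \eqref{constraint} holds whatever the value of $\psi$, and the
resulting curve is a relaxed trajectory.

\emph{Reaching $Z$.} Given a state near a point of $Z$, prescribe
$H(r)=(H(0)+\nu(0)r)\chi(r)$, where $\chi$ is a fixed cutoff function equal to
$1$ near $0$ and to $0$ near $1$. At $r=1$ the state lies in $Z$. So the
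states which can be steered to $Z$ form a neighborhood of $Z$. Let $W$ be the
intersection of its interior with the reversal of its interior.

\emph{Changing $w$.} Start in $Z$ with $w=w_{1}$, and prescribe $H=t\beta$,
where $\beta\geq0$ is a fixed non-zero bump function and $|t|$ is small. The
curve ends in $Z$, at a value $w_{2}(t)$ which does not depend on $\psi$. If
$w_{1}\neq0$, then the derivative of $w_{2}$ at $t=0$ is
$-\tfrac{16}{3}w_{1}\int\beta\neq0$. If $w_{1}=0$, then
\begin{align*}
w_{2}(t)=-\tfrac{40}{9}t^{3}\int\beta(r)^{3}
\exp\left(-\tfrac{16}{3}t\int_{r}^{\infty}\beta\right)dr,
\end{align*}
which changes sign with $t$. In either case $w_{2}$ takes all values near
$w_{1}$. Replacing $H(r)$ by $-H(-r)$ leads from $w_{2}$ back to $w_{1}$. So
finite sequences of such moves define an equivalence relation on
$(-3/2,3/2)$ with open classes, and there is only one class. Hence every
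state of $Z$ can be steered to a state of $Z$ with any prescribed $w$.

\emph{Changing $\psi$.} On the circle in $Z$ where $b=3a$, take $p=0$ and
$q=-b$. Then \eqref{constraint} holds, the variables $H$, $\nu$ and $w$ are
constant, and $\psi'=a\left(\tfrac{37}{4}\sin\psi+35\right)>0$. So any state
on this circle can be steered to any other. The circle contains $z_{0}$ and
$z_{0}^{\ast}$.

These three steps show that $z\leadsto z_{0}$ for all $z\in W$. Applying this
to $\tilde{z}^{\ast}$ and reversing gives $z_{0}^{\ast}\leadsto\tilde{z}$.
Therefore $z\leadsto z_{0}\leadsto z_{0}^{\ast}\leadsto\tilde{z}$.
\end{proof}

The states fixed by reversal are those of totally geodesic tori. The next
lemma connects one of them with $W$.

\begin{lemma}\label{symmetricstate}
There is a state $s$ such that $s^{\ast}=s$, and $s\leadsto z\leadsto s$ for
all $z\in W$.
\end{lemma}

\begin{proof}
By Lemma \ref{steer} and reversal, it is enough to steer some state
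$(0,0,v_{0})$ into $W$. This will be done with $\sigma$, $v$ and $c$ real. Put
$e=1-\sigma^{2}-v^{2}$.

Consider first the feedback $c=\tfrac34v$. It gives $\sigma'=-2H\sigma$ and
$v'=-4Hv$, so $\mu=\sigma^{2}/v$ is constant, and
\begin{align}\label{saddle}
&H'=e-H^{2},& &e'=(4\mu v+8v^{2})H.
\end{align}
Here $v$ is the smooth function of $(e,\mu)$ determined near $(0,0)$ by
$v^{2}+\mu v=1-e$ and $v>0$. For small $\mu$, the planar system
\eqref{saddle} has a saddle at the origin. Its stable curve has the form
$H=-e\,\Theta(e,\mu)$, with $\Theta$ smooth and $\Theta(0,0)=1/\sqrt8$.

Now let $\delta>0$ be small and let $0\leq\lambda\leq2$. Start at the state
$(0,0,\sqrt{1-\lambda\delta^{2}})$, and use $c=0$ for $0\leq r\leq\delta$. By
\eqref{ode}, uniformly in $r$ and $\lambda$,
\begin{align*}
&H=O(\delta^{3}),& &\sigma=-\tfrac34r+O(\delta^{3}),&
&v^{2}=1-\lambda\delta^{2}+\tfrac98r^{2}+O(\delta^{4}).
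\end{align*}
At $r=\delta$ this gives
$e=(\lambda-\tfrac{27}{16})\delta^{2}+O(\delta^{4})$. Hence $H+e\Theta$ is
negative there when $\lambda=0$, and positive when $\lambda=2$. Choose
$\lambda$ so that it vanishes, and let $s$ be the corresponding initial state.

At $r=\delta$ the state lies on the stable curve, and $e=O(\delta^{3})$
because $H=O(\delta^{3})$. From this time on use $c=\tfrac34v$. Then $H$ and
$e$ remain $O(\delta^{3})$ and tend to zero, while
$\sigma^{2}=\mu v\geq\delta^{2}/2$. By \eqref{rho},
\begin{align*}
\rho^{2}-c^{2}=\sigma^{2}+\tfrac12(e-H^{2})>0,
\end{align*}
so the curve is a relaxed trajectory on every compact interval. It converges
to a point of $Z$, and therefore enters $W$.
\end{proof}

\subsection{The rank condition}

\begin{lemma}\label{rank}
The rank condition holds wherever $|v|^{2}\neq2|\sigma|^{2}$.
\end{lemma}

\begin{proof}
It suffices to check this before taking the quotient by rotations. On the open
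set in question, let $\cL$ be the module over the smooth functions spanned by
the Lie algebra generated by the $X_{\zeta}$ with $|\zeta|=1$. It is closed
under brackets. Since $\rho>0$, it contains the field $X_{0}$ obtained by
setting $c=0$. It also contains, for each constant $c\in\C$, the field $B_{c}$
which fixes $H$ and $J$ and has $(\sigma',v')=(c\bar{v},2c\bar{\sigma})$.

The bracket of $B_{1}$ and $B_{i}$ is a non-zero multiple of the field
$(\sigma',v')=(i\sigma,iv)$. The equations $c\bar{v}=i\sigma$ and
$2c\bar{\sigma}=iv$ together imply $|v|^{2}=2|\sigma|^{2}$. So $B_{1}$,
$B_{i}$ and their bracket are linearly independent. All three annihilate $H$,
$J$, and the function $w$ of \eqref{nuw}. In the coordinates
$(H,w,\re\sigma,\im\sigma,\arg v,J)$, therefore, $\cL$ contains the coordinate
fields of $\re\sigma$, $\im\sigma$ and $\arg v$. Modulo these, $X_{0}$ is
\begin{align*}
Y=\left(\tfrac32-w-\tfrac73H^{2}-3|\sigma|^{2}\right)\partial_{H}
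-\tfrac{16}{3}H\left(w+\tfrac56H^{2}\right)\partial_{w}+E_{S},
\end{align*}
where $E_{S}$ denotes the field $J'=SJ$.

Differentiating $Y$ twice in $\re\sigma$ shows that $\partial_{H}\in\cL$.
Differentiating once in $\re\sigma$ or $\im\sigma$ then shows that
$E_{T}\in\cL$ for every trace-free symmetric matrix $T$. By taking brackets,
the same holds for every trace-free $T$. Differentiating $Y$ three times in
$H$ gives $\partial_{w}\in\cL$. Finally, differentiating it once in $H$ gives
$E_{\Id}\in\cL$.
\end{proof}

In particular the rank condition holds over $z_{0}$, $z_{0}^{\ast}$ and
$z_{1}$.

\subsection{Gluing along tori}

\begin{theorem}\label{gluing}
Let $P,P_{1}\in W\times\GL$, and suppose that $|v|^{2}\neq2|\sigma|^{2}$ at
$P_{1}$. Then there is a collar from $P$ to $P_{1}$. Moreover, let $U$ be a
neighborhood of $P_{1}$. Then there is a smooth family of collars from $P$ to
the points sufficiently near $P_{1}$, which coincide except on final segments
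contained in $U$.
\end{theorem}

\begin{proof}
Let $s$ be the state given by Lemma \ref{symmetricstate}. Let $\Gamma$ be the
set of $G\in\GL$ for which there is a relaxed trajectory from $(s,\Id)$ to
$(s,G)$. By right translation and concatenation, $\Gamma$ is closed under
products. Because $s^{\ast}=s$, the reversal of such a relaxed trajectory runs
from $(s,G)$ to $(s,\Id)$. Its right translate by $G^{-1}$ shows that
$G^{-1}\in\Gamma$. Thus $\Gamma$ is a subgroup of $\GL$.

Steer $(s,\Id)$ to a point over $z_{0}$ and apply Krener's theorem there. This
shows that relaxed trajectories from $(s,\Id)$ reach every point of some
non-empty open subset of $W\times\GL$. That subset contains a set
$\{z\}\times O$, with $O$ non-empty and open in $\GL$. Choose a relaxed
trajectory from $(z,\Id)$ to a point $(s,G_{0})$. Its right translates show
that $G_{0}O\subset\Gamma$. Hence $\Gamma$ is an open subgroup of the
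connected group $\GL$, and so $\Gamma=\GL$. By passing through $s$, any two
points of $W\times\GL$ can now be joined by a relaxed trajectory.

Assume that $U\subset W\times\GL$, and apply Krener's theorem at $P_{1}$ with
negative times. It yields a non-empty open set $V\subset U$ with the following
property. For each $P_{2}\in V$ there are positive times $t^{0}$ such that the
map
\begin{align}\label{endpoint}
t\mapsto\Phi^{\zeta_{1}}_{t_{1}}\circ\dots\circ\Phi^{\zeta_{8}}_{t_{8}}(P_{2})
\end{align}
sends $t^{0}$ to $P_{1}$, along a trajectory in $U$. This map is a local
diffeomorphism at $t^{0}$, because its differential there is, up to sign, that
of the backward map composed with the differential of a diffeomorphism. By
relaxation, some trajectory with piecewise constant $\zeta$ leads from $P$ to a
point $P_{2}\in V$. Follow it by the eight arcs of \eqref{endpoint}.

It remains to make the control smooth. At each jump of $\zeta$ insert an
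interval of length $\eta$, on which $\zeta$ passes smoothly along the unit
circle from one value to the next and is constant near the endpoints. Insert
such intervals also at the beginning and the end, to pass from and to the value
$-1$. The result is a collar. Each inserted interval contributes to the
endpoint map a local diffeomorphism which is independent of $t$ and tends to
the identity in $C^{1}$ as $\eta\to0$. So the endpoint of the collar, as a
function of $t$ near $t^{0}$, converges in $C^{1}$ to \eqref{endpoint}. By the
inverse function theorem, for small $\eta$ it has a smooth inverse on a
neighborhood of $P_{1}$. Only the last eight arcs and the intervals following
them depend on $t$, and for small $\eta$ these lie in $U$.
\end{proof}

\begin{remark}\label{continuation}
A hyperbolic piece cannot be attached in this way. Along any solution of the
form \eqref{ansatz}, equations \eqref{ode} and \eqref{rho} give
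\begin{align*}
\tfrac12\left(1-H^{2}+|\sigma|^{2}\right)'
=-H\left(2|c|^{2}-\tfrac98|v|^{2}\right)
+\re\left(\bar{\sigma}\left(c\bar{v}-\tfrac34v^{2}\right)\right).
\end{align*}
Together with the equation for $v$, this shows that $F=|v|^{2}+|c|^{2}$
satisfies $|F'|\leq\mathrm{const}\cdot F$ on compact intervals. So if $K$
vanishes on one torus, it vanishes on all of them.
\end{remark}

\section{Einstein AH structures on graph manifolds}\label{graph}

\subsection{Existence and collapse}

\begin{proof}[Proof of Theorem \ref{main}]
It is clear that (3) implies (2).

Suppose that (2) holds. Every solution has $\sR_{ij}\geq-2h_{ij}$. Under this
bound, Gromov's inequality \cite{Gromov} says that the simplicial volume of
$M$ is at most a universal constant times the volume of $h$. So the simplicial
volume vanishes. It is additive under the decomposition along spheres and
incompressible tori, and it is positive on hyperbolic pieces
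\cite{Gromov,Soma}. By the geometrization theorem of Perelman (see
\cite{Kleiner-Lott}), all the pieces of $M$ are therefore Seifert manifolds.
Hence $M$ is a graph manifold, which is (1).

Now suppose that $M$ is a graph manifold, and orient it. By cutting the base
surfaces further, $M$ can be decomposed along tori into products
$\Sigma\times S^{1}$, where each $\Sigma$ is a disk or a pair of pants. Here an
annulus is the union of a pair of pants and a disk. The orientable circle
bundle over a M\"obius band is Seifert fibered over a disk with two
exceptional fibers, so it is the union of three such products. The gluing maps
may be taken to be linear.

\emph{The pieces.} Choose $\tau_{-}<1/\sqrt2<\tau_{+}$ so close to $1/\sqrt2$
that the corresponding boundary states $(0,\pm i\tau,a)$ of Lemma \ref{blocks}
lie in $W$. This is possible because $z_{1}$ and $z_{1}^{\ast}$ lie in $Z$.
Realize each disk as a round hemisphere of curvature $(8\tau_{+}^{2}-4)/3$.
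Realize each pair of pants as a surface of curvature $(8\tau_{-}^{2}-4)/3$
with geodesic boundary. Let $N$ be a positive integer, and equip each piece
with the solution of Lemma \ref{blocks} with $\epsilon=4^{-N}$.

\emph{Normalizing the ends.} At each boundary torus of each piece use
positively oriented coordinates $(r,x,y)$ as in Lemma \ref{blocks}, with $r$
increasing outward, $x\in\R/4^{-N}\Z$, and $y\in\R/\Z$. The boundary data form
a point of $W\times\GL$ which does not depend on $N$. By Theorem \ref{gluing},
attach a collar leading from this point to $(z_{0},\Id)$.

Let $\Delta=\operatorname{diag}(2,1/2)$, and fix a collar from $(z_{0},\Id)$
to $(z_{0},\Delta)$. Attach in succession its right translates by
$\Id,\Delta,\dots,\Delta^{N-1}$. The boundary data are now
$(z_{0},\Delta^{N})$. In the coordinates $(4^{N}x,y)\in\R^{2}/\Z^{2}$ they are
$(z_{0},2^{-N}\Id)$.

\emph{Joining the ends.} Consider two ends which are glued together in $M$. In
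the coordinates just introduced, the gluing map from the first torus to the
second is a matrix $G\in GL(2,\Z)$ which does not depend on $N$. Since $M$ is
oriented, $\det G=-1$. Describe the second end in the coordinates of the first
torus, reverse its coordinate $r$, and replace $e_{2}$ by $-e_{2}$. The last
operation conjugates $\sigma$, $v$ and $c$. Since $z_{0}$ is real, the data
become
\begin{align*}
(z_{0}^{\ast},2^{-N}\hat{G}),\qquad\text{where }
\hat{G}=\operatorname{diag}(1,-1)\,G\in\GL,
\end{align*}
and the control near this end is still $\zeta=-1$. Fix a collar from
$(z_{0},\Id)$ to $(z_{0}^{\ast},\hat{G})$. Join the two ends by its right
translate by $2^{-N}\Id$.

The manifold so obtained is diffeomorphic to $M$. On both sides of each
junction the pair $(h,K)$ is given by an integral curve of $X_{-1}$, and the
data agree at the junction. So $(h,K)$ is smooth. It solves \eqref{einstein}
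by Lemmas \ref{odelemma} and \ref{blocks}.

Right translation does not change the local geometry. Hence $(h,K)$ is locally
isomorphic to one of finitely many cocompact models, none of which depends on
$N$. This gives the bounds in (3). Finally, there are $O(N)$ pieces and
collars, and each has volume $O(4^{-N})$ because $\det\Delta=1$. The total
volume is $O(N4^{-N})$, which tends to zero.
\end{proof}

\begin{remark}
The interior of a graph manifold with non-empty toral boundary carries
complete solutions with bounded curvature and finite volume. To see this, fix
a collar from $(z_{0},\Id)$ to $(z_{0},\tfrac12\Id)$, and attach infinitely
many right translates of it to each end which is left unglued. Consequently
every piece in the geometric decomposition of a closed orientable
three-manifold carries a complete solution of \eqref{einstein} with finite
volume.
\end{remark}

\subsection{Moduli}

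\begin{proof}[Proof of Theorem \ref{moduli}]
By the proof of Lemma \ref{odelemma},
$|K|^{2}=4|v|^{2}+2(1-H^{2}+|\sigma|^{2})$ along any collar. This equals $5$
at $z_{1}$, and so everywhere on the Nil solution. It equals $21/5$ at
$z_{0}$.

Fix a collar $\mathcal{A}$ from $(z_{0},\Id)$ to $(z_{1},\Id)$, and a collar
$\mathcal{B}$ from $(z_{1},\Id)$ to $(z_{0},\Id)$. For $t\in(0,\infty)^{m}$,
concatenate suitable right translates of
\begin{align*}
\mathcal{A},\ \mathcal{N}(t_{1}),\ \mathcal{B},\ \dots,\
\mathcal{A},\ \mathcal{N}(t_{m}),\ \mathcal{B},
\end{align*}
where $\mathcal{N}(t_{j})$ is the Nil collar of length $t_{j}$. The result
leads from $(z_{0},\Id)$ to a point $(z_{0},G(t))$, where $G$ is smooth and
$\det G(t)=1$.

Let $t$ range over a small open set. Theorem \ref{gluing} gives a smooth
family of collars from $(z_{0},\Id)$ to $(z_{0},G(t)^{-1})$ which differ only
on final segments where $|K|^{2}<5$. Append their right translates by $G(t)$.
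This produces a smooth family of collars from $(z_{0},\Id)$ to itself. Take a
solution on $M$ constructed as in the proof of Theorem \ref{main}, and insert
these collars at a junction where the data are $(z_{0},\Id)$. The result is a
smooth family of solutions $(h_{t},K_{t})$ on $M$.

Let $\Omega_{t}$ be the open set of points near which $(h_{t},K_{t})$ is
locally isomorphic to the Nil solution. It contains the $m$ inserted Nil
collars, and these lie in distinct components of $\Omega_{t}$, because each
is enclosed between two tori with state $z_{0}$. It misses the variable final
segments. Every other part of $M$ has local geometry and volume independent of
$t$, since right translation by a matrix of determinant one preserves both.
So the component containing $\mathcal{N}(t_{j})$ has volume
$\alpha t_{j}+\beta_{j}$, with constants $\alpha>0$ and $\beta_{j}$. The
volumes of the other components are independent of $t$.

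Each positive number is the volume of only finitely many components. Hence
the isomorphism class of $(h_{t},K_{t})$ determines the unordered $m$-tuple of
numbers $\alpha t_{j}+\beta_{j}$. Restrict $t$ to a smaller open set on which
these numbers are distinct and occur in a fixed order. There the isomorphism
class determines $t$.

For the second assertion, let $(h,K)$ be an exact Einstein AH structure in
dimension $d\geq3$, with $\sR_{ij}=K_{ipq}K_{j}{}^{pq}+\kappa h_{ij}$ and
$\kappa<0$. On the product with a circle, with coordinate $u$, form the
analogue of Calabi's product \cite{Calabi}:
\begin{align*}
&\tilde{h}=h+du^{2},& &\tilde{K}_{ijk}=K_{ijk},&
&\tilde{K}_{uij}=\lambda h_{ij},& &\tilde{K}_{uui}=0,&
&\tilde{K}_{uuu}=-d\lambda,
\end{align*}
where $(d^{2}+d-2)\lambda^{2}=-\kappa$. The tensor $\tilde{K}$ is trace-free
and divergence-free. The Ricci tensor of $\tilde{h}$ minus the square of
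$\tilde{K}$ is
\begin{align*}
(\kappa-2\lambda^{2})h-d(d+1)\lambda^{2}du^{2}=-d(d+1)\lambda^{2}\tilde{h}.
\end{align*}
So $(\tilde{h},\tilde{K})$ is an exact Einstein AH structure with negative
scalar curvature. Apply this construction $n-3$ times to $(h_{t},K_{t})$, with
circles of length one. It changes $|K|^{2}$ by an additive constant. The
argument above therefore distinguishes the resulting structures, with the Nil
solution replaced by the corresponding product.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agrachev-Sachkov}
A.~A. Agrachev and Yu.~L. Sachkov, \emph{Control theory from the geometric
viewpoint}, Encyclopaedia of Mathematical Sciences, vol.~87, Springer-Verlag,
Berlin, 2004.

\bibitem{Benoist}
Y.~Benoist, \emph{Convexes divisibles IV. Structure du bord en dimension 3},
Invent. Math. \textbf{164} (2006), 249--278.

\bibitem{Calabi}
E.~Calabi, \emph{Complete affine hyperspheres. I}, Symposia Mathematica,
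Vol.~X, Academic Press, London, 1972, pp.~19--38.

\bibitem{Cheeger-Gromov}
J.~Cheeger and M.~Gromov, \emph{Collapsing Riemannian manifolds while keeping
their curvature bounded. I}, J. Differential Geom. \textbf{23} (1986),
309--346.

\bibitem{Cheng-Yau}
S.~Y. Cheng and S.~T. Yau, \emph{Complete affine hypersurfaces. I. The
completeness of affine metrics}, Comm. Pure Appl. Math. \textbf{39} (1986),
839--866.

\bibitem{Fox-ahs}
D.~J.~F. Fox, \emph{Geometric structures modeled on affine hypersurfaces and
generalizations of the Einstein Weyl and affine hypersphere equations},
arXiv:0909.1897.

\bibitem{Fox-surfaces}
D.~J.~F. Fox, \emph{Einstein-like geometric structures on surfaces},
arXiv:1011.5723.

\bibitem{Fox-coupling}
D.~J.~F. Fox, \emph{Curvature equations coupling symmetric tensors with a
metric}, arXiv:2105.05514.

\bibitem{Fox-conelike}
D.~J.~F. Fox, \emph{Conelike radiant structures}, arXiv:2106.04270.

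\bibitem{Gromov}
M.~Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci.
Publ. Math. \textbf{56} (1982), 5--99.

\bibitem{Kleiner-Lott}
B.~Kleiner and J.~Lott, \emph{Notes on Perelman's papers}, Geom. Topol.
\textbf{12} (2008), 2587--2855.

\bibitem{Krener}
A.~J. Krener, \emph{A generalization of Chow's theorem and the bang-bang
theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974),
43--52.

\bibitem{Pedersen-Swann}
H.~Pedersen and A.~Swann, \emph{Riemannian submersions, four-manifolds and
Einstein-Weyl geometry}, Proc. London Math. Soc. (3) \textbf{66} (1993),
381--399.

\bibitem{Soma}
T.~Soma, \emph{The Gromov invariant of links}, Invent. Math. \textbf{64}
(1981), 445--454.

\bibitem{Tod}
K.~P. Tod, \emph{Compact 3-dimensional Einstein-Weyl structures}, J. London
Math. Soc. (2) \textbf{45} (1992), 341--351.

\bibitem{Waldhausen}
F.~Waldhausen, \emph{Eine Klasse von 3-dimensionalen Mannigfaltigkeiten. I,
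II}, Invent. Math. \textbf{3} (1967), 308--333; \textbf{4} (1967), 87--117.

\end{thebibliography}
\end{document}
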